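\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\setcitestyle{aysep={}}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mI}{\mathbf{I}}

\title{A short proof of the robustness theorems\\ for translated chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

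\begin{document}

\maketitle

\begin{abstract}
Tonello and Johnston showed that a mass action system has robust ratios whenever its network has a suitable translation of deficiency zero or one, and in deficiency zero they expressed these ratios through tree constants. In this work we derive their theorems from a single elementary identity, which is proved by exchanging two edges of a forest. The argument needs neither the structure theorem for the kernel of the kinetic matrix, nor the matrix-tree theorem, nor the theory of toric steady states. It also gives the values of the ratios in deficiency one. We furthermore clarify which complexes the theorems cover when the translation is improper.
\end{abstract}

\tableofcontents

\section{Introduction}

The concentrations in a biochemical reaction network are commonly described by polynomial differential equations derived from the law of mass action. Since the rate constants are seldom known, there is lasting interest in conclusions about steady states that can be read from the reaction graph.

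One such conclusion is \emph{absolute concentration robustness} (ACR), in which a species has the same concentration at all positive steady states. \citet{SF} proved that, in a network of deficiency one, the monomials of two nonterminal complexes keep a fixed ratio across these states. This gives ACR when the two complexes differ in one species. \citet{TJ} widened the scope of the criterion by means of \emph{network translation} \citep{J}, which shifts reactions so as to obtain a generalized mass action system \citep{MR} of smaller deficiency. Their Theorem~2 gives robust ratios from translations of deficiency zero or one. Their Theorem~3 computes the ratios in deficiency zero, and gives a test for an improper translation to preserve steady states. A related treatment of improper translations was later given by \citet{JMP}.

The proofs of such criteria known to us rest on a description of the kernel of the kinetic matrix. This kernel has a basis supported on the terminal strong linkage classes \citep{FH}, whose entries are given by the matrix-tree theorem \citep{CDSS}. \citet{TJ} combine these facts with a dimension bound for a second kernel and with a theorem of \citet{PDSC} on toric steady states. The extension to power law kinetics by \citet{FLRM} uses the same basis and the same bound. The shortest treatment we know is that of \citet{Karp}, for ordinary mass action systems. It too starts from this basis, as constructed by \citet{G} from the matrix-tree theorem and an induction over the strong linkage classes.

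In this paper we give a proof in which the kernel is never described. To illustrate the idea, consider the following network and its translation, obtained by adding $B$ to both sides of the second reaction:
\[
A+B \xrightarrow{k_1} 2B, \quad B \xrightarrow{k_2} A
\qquad \Longrightarrow \qquad
A+B \xrightleftharpoons[k_2]{k_1} 2B .
\]
The two vertices on the right carry the monomials $u_1=x_Ax_B$ and $u_2=x_B$, and their tree constants are $K_1=k_2$ and $K_2=k_1$. The binomial $K_1u_2-K_2u_1$ is the net inflow at the first vertex. It vanishes at steady state, so $x_A=k_2/k_1$.

The same thing happens in every graph: \emph{each binomial $K_iu_j-K_ju_i$ is an explicit linear combination of the net inflows} (Lemma~\ref{lem:identity}). In deficiency zero the net inflows vanish at steady state, and in deficiency one they are confined to a line. Both theorems follow in a few lines. Apart from the identity, which we prove in full, the only tool is the rank--nullity theorem.

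We claim no novelty for the combinatorics. The identity is a form of the forest expansions of Laplacian minors \citep{Chaiken}. The edge exchange is the one used by \citet{PT} to prove the tree formula for hitting probabilities, and similar exchanges appear in \citet{OGH}. \citet{Boros} contracted the terminal class and used forest sums, derived from the matrix-tree theorem, to study the existence of steady states in deficiency one. The absorption of improper monomials into rate constants is taken from \citet{TJ}. Our contribution is to show that the one identity replaces all of the machinery above, in both deficiencies.

One point of interpretation arises. Theorem~2 of \citet{TJ} refers to complexes ``translated to'' certain vertices, and its proof (their Theorem~4) treats the kinetic complexes of those vertices. For proper translations the two notions agree. For improper translations we prove the statement for kinetic complexes, show by example that it can fail for other source complexes, and give the exact condition under which it extends to them.

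Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:main} proves the identity, states the theorems and gives two examples. Section~\ref{sec:conclusion} contains closing remarks, and the short deductions of the theorems are in the appendices.

\section{Background}\label{sec:background}

This section collects the definitions that we need, following \citet{TJ}.

\subsection{Chemical reaction networks}

A \emph{chemical reaction network} $\N$ on $n$ species is a finite directed graph without loops or isolated vertices. Its vertices are distinct vectors in $\mathbb{Z}_{\geq0}^n$, called \emph{complexes}, and its edges $r:y\to y'$ form the set $\R$ of \emph{reactions}. The complex $y$ is the \emph{source} of $r$.

The connected components are the \emph{linkage classes}. The network is \emph{weakly reversible} if each of them is strongly connected. A vertex is \emph{terminal} if no edge leaves its strongly connected component. Every vertex has a directed path to a terminal vertex, and no edge leads from a terminal vertex to a nonterminal one.

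The \emph{deficiency} is $\delta=c-l-s$, where $c$ counts the complexes, $l$ counts the linkage classes, and $s$ is the dimension of the span of the reaction vectors $y'-y$. Let $\mY$ be the matrix whose columns are the complexes, and let $\mI_a$ be the incidence matrix of the graph. The image of $\mI_a$ consists of the vectors that sum to zero on each linkage class, so it has dimension $c-l$. The matrix $\mY$ maps it onto the span of the reaction vectors. By rank--nullity,
\begin{equation}\label{eq:deficiency}
\delta=\dim(\ker\mY\cap\operatorname{im}\mI_a).
\end{equation}

Rate constants $k_r>0$, which we fix throughout, define the \emph{mass action system} $\M$:
\[
\frac{d\vx}{dt}=\sum_{r:y\to y'}k_r\,\vx^{y}\,(y'-y),\qquad \vx^y=x_1^{y_1}\cdots x_n^{y_n}.
\]
Two complexes $y$ and $y'$ have a \emph{robust ratio} in $\M$ if $\vx^y/\vx^{y'}$ is constant on the set of positive steady states.

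\subsection{Translated chemical reaction networks}

\begin{definition}
Let $\tN$ be a network on the same species as $\N$. Number its vertices, and write $\tilde y^i$ for the complex at vertex $i$. We call $\tN$ a \emph{translation} of $\N$ when it is equipped with the following maps:
\begin{itemize}
\item[(i)] a surjection $f$ from the reactions of $\N$ to those of $\tN$, and a surjection $g$ from the source complexes of $\N$ to the source vertices of $\tN$, such that for each $r:y\to y'$ the reaction $f(r)$ has source $g(y)$ and reaction vector $y'-y$;
\item[(ii)] a choice, for each source vertex $i$, of a source complex $h(i)$ of $\N$ with $g(h(i))=i$.
\end{itemize}
We say that $y$ is \emph{translated to} $g(y)$, and we call the $h(i)$ the \emph{kinetic complexes}. The translation is \emph{proper} if $g$ is injective, and \emph{improper} otherwise. The set of reactions of $\N$ whose source is not a kinetic complex is denoted by $\R_I$.
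\end{definition}

A source complex $y$ is kinetic exactly when $y=h(g(y))$. In a proper translation this holds for all source complexes, so $\R_I=\emptyset$. The deficiency of $\tN$ always means its stoichiometric deficiency, computed from the $\tilde y^i$.

\begin{definition}
For $k^*\in\mathbb{R}_{>0}^{\R_I}$, the \emph{translated mass action system} $\tM(k^*)$ is
\begin{equation}\label{eq:translated}
\frac{d\vx}{dt}=\sum_{e:i\to j}\tk_e\,\vx^{h(i)}(\tilde y^j-\tilde y^i),
\qquad
\tk_e=\sum_{\substack{r\notin\R_I\\ f(r)=e}}k_r+\sum_{\substack{r\in\R_I\\ f(r)=e}}k_r^*.
\end{equation}
It is \emph{steady state equivalent} to $\M$ if the two systems have the same positive steady states. An improper translation is \emph{resolvable} if this is so for some $k^*$.
\end{definition}

For $\vx\in\mathbb{R}^n_{>0}$, define $\sigma(\vx)\in\mathbb{R}_{>0}^{\R_I}$ by
\[
\sigma_r(\vx)=k_r\,\vx^{y}/\vx^{h(g(y))},\qquad r:y\to y'\text{ in }\R_I .
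\]
At the point $\vx$, each reaction makes the same contribution to $\M$ as to $\tM(\sigma(\vx))$. Hence, as in Appendix~B of \citet{TJ},
\begin{equation}\label{eq:freeze}
\vx\text{ is a steady state of }\M
\iff
\vx\text{ is a steady state of }\tM(\sigma(\vx)).
\end{equation}
For a proper translation there is only one translated system, and it coincides with $\M$.

\subsection{Forests and tree constants}

Consider a finite directed graph with weights $a_e>0$ on its edges. Parallel edges are allowed, but loops are not. For a nonempty set $T$ of vertices, a \emph{$T$-forest} is a set $F$ of edges that contains no directed cycle, no edge out of a vertex of $T$, and exactly one edge out of every other vertex. The path in $F$ from any vertex ends in $T$, at the \emph{root} of that vertex. The weight of $F$ is $a(F)=\prod_{e\in F}a_e$.

The $\{i\}$-forests are the spanning trees directed towards $i$, and their total weight is the \emph{tree constant} $K_i$. If every vertex has a directed path to $i$, then $K_i>0$: choose at each other vertex the first edge of a shortest such path.

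For a weakly reversible translation, $\tK_i>0$ denotes the tree constant of $i$ within its linkage class, with the weights $\tk_e$. We regard it as a function of $k^*$.

\section{Main Results}\label{sec:main}

In this section we prove the identity, apply it to translated systems, and state the robustness theorems.

\subsection{A flux identity}

Attach a real number $u_p$ to each vertex $p$ of a weighted graph, and let an edge $e$ with source $p$ carry the \emph{flux} $a_eu_p$. The \emph{net inflow} $b_p$ is the total flux into $p$ minus the total flux out of $p$. For a vector $v$ indexed by the vertices and a set $U$ of vertices, write $v(U)=\sum_{p\in U}v_p$. Edges within $U$ contribute nothing to $b(U)$, so
\begin{equation}\label{eq:cut}
b(U)=(\text{flux entering }U)-(\text{flux leaving }U).
\end{equation}

\begin{lemma}\label{lem:identity}
For any two distinct vertices $i$ and $j$,
\[
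K_iu_j-K_ju_i=\sum_F a(F)\,b(U_F),
\]
where $F$ runs over the $\{i,j\}$-forests and $U_F$ is the set of vertices with root $i$ in $F$.
\end{lemma}

\begin{proof}
Say that an edge \emph{crosses} $F$ if its endpoints have different roots. By \eqref{eq:cut}, the right-hand side has one term $\pm a(F)a_eu_p$ for each pair $(F,e)$ in which $e$ crosses $F$. Here $p$ is the source of $e$, and the sign is positive exactly when $p$ has root $j$.

If $p=j$, then $F\cup\{e\}$ is an $\{i\}$-forest. Each $\{i\}$-forest arises exactly once in this way, with $e$ its edge out of $j$. These terms therefore add up to $K_iu_j$. Likewise, the terms with $p=i$ add up to $-K_ju_i$.

For any other $p$, let $e'$ be the edge of $F$ out of $p$, and form $F'$ by replacing $e'$ with $e$. The paths in $F$ from the targets of $e$ and $e'$ end at different roots. Neither meets $p$: the first because its root is not that of $p$, and the second because $F$ has no cycle. Both paths thus survive in $F'$. It follows that $F'$ is an $\{i,j\}$-forest, that $p$ has changed its root, and that $e'$ crosses $F'$. The map $(F,e)\mapsto(F',e')$ is an involution which preserves $a(F)a_eu_p$ and reverses the sign, so these terms cancel.
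\end{proof}

We apply the identity to a translation $\tN$, with $a_e=\tk_e$ and $u_i=\vx^{h(i)}$. (The value of $u_i$ at a vertex that is not a source is immaterial.) Let $\tilde\mY$ and $\tilde\mI_a$ be the matrices of $\tN$. The vector $b$ is the image of the vector of fluxes under $\tilde\mI_a$, and \eqref{eq:translated} reads $d\vx/dt=\tilde\mY b$. At a steady state, therefore,
\[
b\in\D:=\ker\tilde\mY\cap\operatorname{im}\tilde\mI_a,
\]
and by \eqref{eq:deficiency} the dimension of $\D$ is the deficiency of $\tN$.

When the deficiency is one, fix a vector $d$ that spans $\D$. Let $G^\circ$ be the graph obtained from $\tN$ by deleting the edges out of terminal vertices and merging all terminal vertices into one vertex $o$, keeping any parallel edges. For nonterminal $i$, set
\begin{equation}\label{eq:L}
L_i=-\sum_F\tk(F)\,d(U_F),
\end{equation}
where $F$ runs over the $\{i,o\}$-forests of $G^\circ$ and $U_F$ is the set of vertices with root $i$. Like $\tK_i$, this is a polynomial in the rate constants and does not involve $\vx$.

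\begin{lemma}\label{lem:ratios}
Let $k^*$ be arbitrary, and let $\vx$ be a positive steady state of $\tM(k^*)$.
\begin{enumerate}
\item If $\tN$ is weakly reversible and has deficiency zero, then $\vx^{h(i)}/\vx^{h(j)}=\tK_i/\tK_j$ for all $i,j$ in a common linkage class.
\item If $\tN$ has deficiency one, then $L_j\neq0$ and $\vx^{h(i)}/\vx^{h(j)}=L_i/L_j$ for all nonterminal $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $b=0$. Lemma~\ref{lem:identity}, applied to the linkage class, gives $\tK_iu_j=\tK_ju_i$.

(2) Here $b=\lambda d$ for some real $\lambda$. Passing to $G^\circ$, with $u_o=0$, leaves the net inflow at each nonterminal vertex unchanged. Lemma~\ref{lem:identity} for the vertices $i$ and $o$ of $G^\circ$ therefore gives
\[
K_o\,u_i=\lambda L_i\qquad\text{for every nonterminal }i.
\]
The left-hand side is positive, because every vertex of $G^\circ$ has a path to $o$. Dividing two of these equations gives the claim.
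\end{proof}

The proof does not use the origin of the exponents $h(i)$, so it applies to any generalized mass action system on $\tN$.

\subsection{Translations and robustness}

The first result is Theorem~2 of \citet{TJ}. It is proved in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:robust}
Suppose that $\M$ has a positive steady state, and that the translation $\tN$ is proper, or is improper and resolvable. Let $y$ and $y'$ be kinetic complexes; in the proper case, these are arbitrary source complexes of $\N$. Then $y$ and $y'$ have a robust ratio in $\M$ in each of the following cases:
\begin{enumerate}
\item $\tN$ is weakly reversible with deficiency zero, and $y,y'$ are translated to the same linkage class;
\item $\tN$ has deficiency one, and $y,y'$ are translated to nonterminal vertices.
\end{enumerate}
\end{theorem}

The second result is Theorem~3 of \citet{TJ}. It is proved in Appendix~\ref{app:B}.

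\begin{theorem}\label{thm:values}
Let $\tN$ be a weakly reversible translation of $\N$ with deficiency zero.
\begin{enumerate}
\item Let $y=h(i)$ and $y'=h(j)$, with $i$ and $j$ in the same linkage class. Assume one of the following:
\begin{enumerate}
\item $\tN$ is proper;
\item $\tN$ is improper and resolvable, and $k^*$ is chosen to make $\tM(k^*)$ steady state equivalent to $\M$;
\item $\tN$ is improper, and $\tK_i/\tK_j$ is independent of $k^*$.
\end{enumerate}
Then $\vx^y/\vx^{y'}=\tK_i/\tK_j$ at all positive steady states of $\M$.
\item Let $\tN$ be improper.
\begin{enumerate}
\item Suppose that $g(y)=g(y')$ and $y-y'=\sum c_{ij}\,(h(i)-h(j))$, where the $c_{ij}$ are real and the sum is over pairs of vertices in a common linkage class. Suppose that the \emph{kinetic adjustment factor}
\[
\tK(y,y')=\prod\bigl(\tK_i/\tK_j\bigr)^{c_{ij}}
\]
is independent of $k^*$. Then $\vx^y/\vx^{y'}=\tK(y,y')$ at all positive steady states of $\M$.
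\item Suppose that the hypotheses of (a) hold for the pair $y$, $h(g(y))$ whenever $y$ is the source of a reaction $r\in\R_I$. Then $\tN$ is resolvable, and $\tM(k^*)$ is steady state equivalent to $\M$ for $k_r^*=\tK(y,h(g(y)))\,k_r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The word ``kinetic'' cannot simply be dropped from Theorem~\ref{thm:robust}, as Example~\ref{ex:counter} will show. The next statement, proved in Appendix~\ref{app:C}, says when it can. For weakly reversible $\tN$, the \emph{kinetic-order subspace} $S_K$ is the span of the vectors $h(i)-h(j)$ with $i$ and $j$ in a common linkage class.

\begin{proposition}\label{prop:all}
Let $\M$ and $\tN$ be as in Theorem~\ref{thm:robust}.
\begin{enumerate}
\item In either case of that theorem, the conclusion extends to all source complexes translated to the vertices in question if and only if each such complex $y$ has a robust ratio with $h(g(y))$.
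\item If $\tN$ is weakly reversible with deficiency zero, then two complexes $y,y'$ have a robust ratio in $\M$ if and only if $y-y'\in S_K$.
\end{enumerate}
\end{proposition}

In particular, case 1 of Theorem~\ref{thm:robust} holds for all source complexes whenever resolvability is established through part 2(b) of Theorem~\ref{thm:values}.

\subsection{Examples}

The first example uses the formula in deficiency one. The second concerns source complexes that are not kinetic.

\begin{example}
Consider the network of Example~11 in \citet{TJ}:
\[
A\xrightarrow{k_1}B\xrightarrow{k_2}C,\qquad
2C\xrightarrow{k_3}B+C,\qquad
A+C\xrightleftharpoons[k_5]{k_4}D\xrightarrow{k_6}2A .
\]
Subtracting $C$ from both sides of the third reaction gives a proper translation of deficiency one, with nonterminal vertices $A$, $A+C$ and $D$. We may take $d$ equal to $-1$ at $A$ and $A+C$, to $1$ at $C$ and $2A$, and to $0$ elsewhere.

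The graph $G^\circ$ consists of $A\to o$ and $A+C\rightleftharpoons D\to o$. It has one $\{A,o\}$-forest and two $\{A+C,o\}$-forests, and $d(U_F)=-1$ for all three. Thus $L_A=k_4k_6$ and $L_{A+C}=k_1(k_5+k_6)$, and Lemma~\ref{lem:ratios} gives
\[
x_C=\frac{L_{A+C}}{L_A}=\frac{k_1(k_5+k_6)}{k_4k_6}.
\]
Tonello and Johnston reach this value through a second, improper translation.
\end{example}

\begin{example}\label{ex:counter}
Consider the network
\[
X_1\xrightleftharpoons[k_2]{k_1}X_2,\qquad
X_2+Z\xrightleftharpoons[k_4]{k_3}X_3+Z,\qquad
X_3\xrightleftharpoons[k_6]{k_5}X_4 .
\]
Adding $Z$ to the first and last pairs of reactions gives the improper translation
\[
X_1+Z\rightleftharpoons X_2+Z\rightleftharpoons X_3+Z\rightleftharpoons X_4+Z,
\]
which is weakly reversible with deficiency $4-1-3=0$. Choose $X_1,\dots,X_4$ as the kinetic complexes, and set $k_3^*=k_3$ and $k_4^*=k_4$. The positive steady states of both $\M$ and $\tM(k^*)$ are then given by
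\[
k_1x_1=k_2x_2,\qquad k_3x_2=k_4x_3,\qquad k_5x_3=k_6x_4,
\]
with $x_Z$ arbitrary. So the translation is resolvable for every choice of rate constants. The complexes $X_2+Z$ and $X_2$ are translated to the same vertex, but their ratio $x_Z$ is not robust.

Now add $X_1\xrightarrow{k_7}X_5$, translated by $Z$, and $X_1+X_5\xrightarrow{k_8}2X_1$, left as it is. The translation has deficiency $7-2-4=1$. Both systems gain only the steady state equation $k_7=k_8x_5$, so it is still resolvable. The vertex $X_2+Z$ is now nonterminal, and $x_Z$ is still arbitrary.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have obtained the robustness theorems of \citet{TJ} from one identity, which expresses the binomials $K_iu_j-K_ju_i$ in terms of net inflows. The deficiency enters only as the dimension of the space in which those inflows lie. Taking the translation to be the network itself recovers the criterion of \citet{SF}. Two directions seem worth pursuing.
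\begin{enumerate}
\item \emph{Higher deficiency.} The proof of Lemma~\ref{lem:ratios}, part 2, uses only the coordinates of $b$ at nonterminal vertices. It thus applies in any deficiency if the projection of $\D$ onto those coordinates is a line. One could search computationally for translations with this property.
\item \emph{Improper translations of deficiency one.} It would be useful to have a test for resolvability like Theorem~\ref{thm:values}, part 2(b), with the polynomials $L_i$ of \eqref{eq:L} in place of the tree constants.
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{thm:robust}}\label{app:A}

By hypothesis, some system $\tM(k^*)$ has the same positive steady states as $\M$. Since $y$ and $y'$ are kinetic, $y=h(i)$ and $y'=h(j)$ for $i=g(y)$ and $j=g(y')$. By Lemma~\ref{lem:ratios}, at each of these steady states $\vx^y/\vx^{y'}$ equals $\tK_i/\tK_j$ in case 1 and $L_i/L_j$ in case 2. Neither value depends on $\vx$. \hfill$\square$

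\section{Proof of Theorem~\ref{thm:values}}\label{app:B}

\noindent\emph{Part 1.} Let $\vx$ be a positive steady state of $\M$. In cases (a) and (b) it is a steady state of the given translated system, and Lemma~\ref{lem:ratios} gives the formula. In case (c) it is a steady state of $\tM(\sigma(\vx))$ by \eqref{eq:freeze}. The lemma then gives the formula with $\tK_i/\tK_j$ evaluated at $k^*=\sigma(\vx)$, and this quotient is the same for all $k^*$.

\medskip
\noindent\emph{Part 2(a).} Let $\vx$ be a positive steady state of $\tM(k^*)$, for \emph{any} $k^*$. By Lemma~\ref{lem:ratios},
\begin{equation}\label{eq:adjust}
\frac{\vx^y}{\vx^{y'}}
=\prod\left(\frac{\vx^{h(i)}}{\vx^{h(j)}}\right)^{c_{ij}}
=\tK(y,y'),
\end{equation}
and the right-hand side is the same for all $k^*$. By \eqref{eq:freeze}, this covers every positive steady state of $\M$.

\medskip
\noindent\emph{Part 2(b).} Let $k^*$ be the vector in the statement, and let $\vx$ be a positive steady state of either $\M$ or $\tM(k^*)$. In both cases \eqref{eq:adjust} holds for each pair $y$, $h(g(y))$ arising from $\R_I$, which says that $\sigma(\vx)=k^*$. By \eqref{eq:freeze}, $\vx$ is then a steady state of both systems. \hfill$\square$

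\section{Proof of Proposition~\ref{prop:all}}\label{app:C}

\noindent\emph{Part 1.} The condition is necessary because $y$ and $h(g(y))$ are translated to the same vertex. It is sufficient because
\[
\frac{\vx^y}{\vx^{y'}}
=\frac{\vx^y}{\vx^{h(g(y))}}\cdot
\frac{\vx^{h(g(y))}}{\vx^{h(g(y'))}}\cdot
\frac{\vx^{h(g(y'))}}{\vx^{y'}},
\]
and the middle factor is robust by Theorem~\ref{thm:robust}.

\medskip
\noindent\emph{Part 2.} If $y-y'\in S_K$, then $\vx^y/\vx^{y'}$ is a product of powers of the robust ratios in Theorem~\ref{thm:robust}.

For the converse we rescale a steady state, as in \citet{MR}. Suppose that $y-y'\notin S_K$, and choose $w\perp S_K$ with $w\cdot(y-y')\neq0$. Let $\vx$ be a positive steady state of $\M$. It is also a steady state of an equivalent system $\tM(k^*)$, in which $b=0$. Replacing $\vx$ by $(x_1e^{w_1},\dots,x_ne^{w_n})$ multiplies all the fluxes in any one linkage class by a common factor, so it preserves $b=0$. The new point is thus a steady state of $\tM(k^*)$, and hence of $\M$. The ratio $\vx^y/\vx^{y'}$ has been multiplied by $e^{w\cdot(y-y')}\neq1$, so it is not robust. \hfill$\square$

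\end{document}
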